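\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Higher extensions and quantum affine Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC_\g$ be the category of finite-dimensional integrable modules over a quantum affine algebra of arbitrary type, twisted or untwisted. We prove that the Schur--Weyl duality functor attached to any strong duality datum identifies all the extension groups of quiver Hecke modules with extension groups computed in the whole of $\CC_\g$. As a consequence, these groups satisfy a Serre duality. We then treat arbitrary simple modules $V,W$ of the Hernandez--Leclerc category. We prove a K\"unneth formula for the extensions between the standard and costandard modules attached to them, and we give a sharp upper bound for the degrees $p$ with $\Ext^p(V,W)\ne0$.
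\end{abstract}

\maketitle

\section*{Introduction}

The category $\CC_\g$ of finite-dimensional integrable modules over a quantum affine algebra $U'_q(\g)$ is not semisimple, and the determination of its extension groups is an old problem. For loop algebras, the group $\Ext^1$ between two simple modules is given by a closed formula (\cite{Ko}). In the quantum case the blocks are known (\cite{EM,CM}), self-extensions have been studied in connection with prime modules (\cite{CMY}), and affine cellularity governs the extensions between Weyl modules and their duals (\cite{BN,Cui,Nak}).

The homological algebra of a quiver Hecke algebra $R$ of finite type is more accessible. Its blocks are graded, are given by explicit generators and relations, and have finite global dimension (\cite{Kato,Mc}). Generalizing \cite{CP}, Kang, Kashiwara and Kim used R-matrices to construct tensor functors from $R$-modules to $\CC_\g$, and related them to the subcategories $\CC_Q$ of Hernandez and Leclerc (\cite{KKK1,KKK2,HL}). Kashiwara, Kim, Oh and Park showed that such a functor $\F$ is exact and preserves simple modules whenever it comes from a \emph{strong duality datum} (\cite{KKOP2}). For the data attached to Dynkin quivers and Q-data, which consist of fundamental modules, Fujita and Naoi proved that $\F$ is an equivalence onto $\CC_Q$ (\cite{Fu1,Fu2,Nao}).

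An equivalence onto a Serre subcategory computes $\Hom$ and $\Ext^1$. It does not by itself compute the higher groups, because a long exact sequence in $\CC_\g$ may pass through modules outside the subcategory. This raises the question whether Schur--Weyl duality computes the extension groups of $\CC_\g$ in all degrees.

In this paper we show that it does, for every affine type and every strong duality datum:
\[
\Ext_R^p(M,N)\xrightarrow{\ \sim\ }\Ext^p_{\CC_\g}(\F M,\F N)\qquad\text{for all $p\ge0$}
\]
(Theorem \ref{thm:main}). For the data attached to Dynkin quivers, this can also be approached through the affine highest weight structure of \cite{Fu1}, since the standard modules are then Weyl modules. A general strong datum does not consist of fundamental modules, and that identification is not available. We deduce a Serre duality (Theorem \ref{thm:serre}), in which the reversal involution of $R$ plays the role that the Zelevinsky involution plays for $p$-adic groups (\cite{NP}; see also \cite{BC}).

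When the datum is complete, every simple module $V$ of the Hernandez--Leclerc category is the head of a product $\Delta(V)=\cdots\otimes V_1\otimes V_0\otimes V_{-1}\otimes\cdots$, where $V_k$ is the $k$-th dual of a simple module in the image of $\F$. We express $\Ext(\Delta(V),W)$ through quiver Hecke algebras for every simple $W$ of height at most that of $V$. For arbitrary $V$ and $W$ we prove that
\[
\Ext^p_{\CC_\g}(V,W)=0\qquad\text{if $2p>\hgt V+\hgt W$}
\]
(Theorem \ref{thm:global}). We do not obtain a closed formula for $\Ext^p(V,W)$ for an arbitrary pair of simple modules.

The main step is a vanishing lemma (Lemma \ref{lem:vanish}). Rigidity moves a tensor factor from one argument of $\Ext$ to the other, and an R-matrix moves it past a module with which it commutes. One full turn leaves the extension group unchanged and shifts the spectral parameter of that factor. After many turns the factor is far from all the others, and the group is seen to vanish.

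Section 1 collects the known results that we use. Section 2 proves the vanishing lemma. Section 3 contains the comparison theorem and Serre duality. Section 4 treats the whole Hernandez--Leclerc category.

\section{Quantum affine algebras and quiver Hecke algebras}

\subsection{The category $\CC_\g$}
The base field $\kk$ is an algebraic closure of $\mathbb C(q)$. We write $\CC=\CC_\g$ and denote the trivial module by $\one$. Set
\[
\Ext(X,Y)=\bigoplus_p\Hom_{D^b(\CC)}(X,Y[p]),\qquad H(Y)=\Ext(\one,Y).
\]
For a family $\mathcal X$ of objects of a bounded derived category, $\langle\mathcal X\rangle$ denotes the thick subcategory that it generates. A morphism of cohomological functors which is bijective on the shifts of $\mathcal X$ is bijective on $\langle\mathcal X\rangle$. We use this without further comment.

Let $\D M$ be the dual of $M$ with evaluation $M\otimes\D M\to\one$ and coevaluation $c\colon\one\to\D M\otimes M$. The tensor product is exact, so that
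\begin{equation}\label{eq:adj}
\begin{aligned}
\Ext(M\otimes X,Y)&\simeq\Ext(X,\D M\otimes Y),\\
\Ext(X\otimes\D M,Y)&\simeq\Ext(X,Y\otimes M).
\end{aligned}
\end{equation}
The functor $\D^2$ shifts the spectral parameter by a scalar which is not a root of unity.

Each simple module $S$ is the head of a \emph{Weyl module} $W(S)$. This is a suitably ordered tensor product of fundamental modules, and its other composition factors have smaller highest weights. Suppose that no normalized R-matrix between a factor of $W(S)$ and a factor of $W(S')$, in either order, has a pole. Then $S\otimes S'$ is simple and $W(S\otimes S')\simeq W(S)\otimes W(S')$ (\cite[\S9]{Kas}).

\subsection{Global Weyl modules}\label{ss:weyl}
Let $W_0$ be the finite Weyl group. We order the dominant level-zero classical weights by inclusion of the convex hulls of their $W_0$-orbits. For a finite lower set $\pi$, let $\CC_\pi\subset\CC$ consist of the modules whose weights lie in $W_0\pi$. These are the finite-dimensional modules over the quotient $U_\pi$ of the modified algebra by the idempotents of the weights outside $W_0\pi$.

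Let $\lambda=\sum\lambda_i\varpi_i$ be maximal in $\pi$, with idempotent $e$. Then $U_\pi e$ is the extremal weight module of weight $\lambda$, and we have the following facts (\cite{Kas,BN}; see also \cite{Nak}).
\begin{enumerate}
\item[(W1)] $A_\lambda:=eU_\pi e\simeq\bigotimes_i\kk[y_{i,1}^{\pm1},\dots,y_{i,\lambda_i}^{\pm1}]^{\mathfrak S_{\lambda_i}}$. Its points are the root multisets of the Drinfeld polynomials of the simple modules of highest weight $\lambda$.
\item[(W2)] $U_\pi e$ and $eU_\pi$ are free $A_\lambda$-modules of the same finite rank.
\item[(W3)] The fibre of $U_\pi e$ at the point given by $S$ is $W(S)$. The general fibre is simple.
\end{enumerate}

\subsection{Invariants of R-matrices}
For simple modules $M,N$, let $\dd(M,N)=\dd(N,M)\ge0$ and $\Lambda^\infty(M,N)$ be the integers defined in \cite{KKOP1}. We say that $M$ and $N$ \emph{commute} if $\dd(M,N)=0$. A simple module is \emph{real} if its tensor square is simple, in which case all its tensor powers are simple. We use the following results of \cite{KKOP1}.
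\begin{enumerate}
\item[(R1)] If $M$ and $N$ commute, then $M\otimes N\simeq N\otimes M$. This module is simple if $M$ or $N$ is real. Moreover, $\dd(\D M,\D N)=\dd(M,N)$.
\item[(R2)] If $S$ is a composition factor of a product of simple modules $M_1\otimes M_2$, then $\dd(S,N)\le\dd(M_1,N)+\dd(M_2,N)$ and $\Lambda^\infty(N,S)=\Lambda^\infty(N,M_1)+\Lambda^\infty(N,M_2)$.
\item[(R3)] $\Lambda^\infty(M,N)=\sum_{k\in\mathbb Z}(-1)^k\dd(M,\D^kN)$.
\item[(R4)] If $M$ is real and $\dd(M,N)=1$, then $M\otimes N$ and $N\otimes M$ have length two, with head and socle interchanged. Both composition factors commute with $M$.
\end{enumerate}

A \emph{root module} is a real simple module $L$ such that $\dd(L,\D^kL)$ is $1$ for $k=\pm1$ and $0$ for all other $k$. Its duals are again root modules. By (R4) there are exact sequences
\begin{equation}\label{eq:boson}
0\to\one\to\D L\otimes L\to Z\to0,\qquad
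0\to Z\to L\otimes\D L\to\one\to0,
\end{equation}
in which $Z$ is simple and commutes with $L$.

\subsection{Quiver Hecke algebras}\label{ss:klr}
Let $(c_{ij})_{i,j\in J}$ be a simply-laced Cartan matrix of finite type, with simple roots $\alpha_j$. For $\beta\in\sum\mathbb Z_{\ge0}\alpha_j$ of height $n$, let $R(\beta)$ be the symmetric quiver Hecke algebra over $\kk$, with its usual generators $e(\nu)$, $x_k$, $\tau_k$ (\cite{KL}). It is free over $\mathbf P=\bigoplus_\nu\kk[x_1,\dots,x_n]e(\nu)$ with basis $\{\tau_w\}_{w\in\mathfrak S_n}$. Its center $\mathbf S=\mathbf P^{\mathfrak S_n}$ is a polynomial ring in $n$ variables, and its global dimension is $n$ (\cite{Mc}).

Let $\A_\beta$ be the category of finite-dimensional ungraded $R(\beta)$-modules on which the $x_k$ act nilpotently, and let $\A=\bigoplus_\beta\A_\beta$. Since $R(\beta)$ is finite over $\mathbf S$, the Artin--Rees lemma shows that $D^b(\A_\beta)$ is a full subcategory of the derived category of all $R(\beta)$-modules. We write $\Ext_R$ for extensions in $\A$. We denote the convolution product by $\circ$, and the simple module in $\A_{\alpha_j}$ by $L(j)$. The module $L(j^a)=L(j)^{\circ a}$ is simple, and $R(a\alpha_j)$ is a matrix algebra of size $a!$ over its center.

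Let $\varepsilon_j(M)$ be the largest $a$ such that $e(j^a,\ast)M\ne0$, and let $\Res_a$ denote restriction to $R(a\alpha_j)\otimes R(\beta-a\alpha_j)$. For a simple module $X$ with $\varepsilon_j(X)=0$ we have the following facts (\cite{KL,LV}).
\begin{enumerate}
\item[(K1)] $L(j^a)\circ X$ and $X\circ L(j^a)$ have the same composition factors. Exactly one of them has $\varepsilon_j=a$, and the others have $\varepsilon_j<a$. Every simple module is this distinguished factor for some $(a,X)$.
\item[(K2)] For $Y\in\A_{a\alpha_j}$, the module $X\circ Y$ is coinduced from $Y\boxtimes X$, and $\Res_a(X\circ Y)\simeq Y\boxtimes X$ naturally in $Y$.
\end{enumerate}

We call $L(j_1)\circ\cdots\circ L(j_n)$ a \emph{word module}. Call a module \emph{elementary} if it is a direct summand of a module with a finite filtration by word modules.

\begin{lemma}\label{lem:words}
A simple module $M\in\A_\beta$ is a direct summand in $D^b(\A_\beta)$ of a bounded complex of elementary modules in degrees $\le0$, and also of one in degrees $\ge0$. In particular, the word modules generate $D^b(\A_\beta)$ as a thick subcategory.
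\end{lemma}

\begin{proof}
Let $P$ be a finitely generated projective resolution of $M$ in degrees $[-n,0]$. Let $K$ be the Koszul complex on $n$ generators of the augmentation ideal $\mathfrak m\subset\mathbf S$. Since $\mathfrak mM=0$, we have
\[
P/\mathfrak mP\simeq P\otimes_{\mathbf S}K\simeq M\otimes_{\mathbf S}K=\bigoplus_{s=0}^nM[s]^{\oplus\binom ns}.
\]
The module $R(\beta)/\mathfrak mR(\beta)=R(\beta)\otimes_{\mathbf P}\mathbf P/\mathfrak m\mathbf P$ is filtered by word modules. Hence $P/\mathfrak mP$ and $(P/\mathfrak mP)[-n]$ are the required complexes.
\end{proof}

\subsection{Duality functors}\label{ss:functor}
A \emph{strong duality datum} is a family of root modules $\{L_j\}_{j\in J}$ such that, for $i\ne j$,
\[
\dd(L_i,L_j)=-c_{ij},\qquad \dd(L_i,\D^kL_j)=0\quad(k\ne0).
\]
We fix one. The algebra $R(\beta)$ acts from the right on the direct sum of the products $(L_{j_1})_{z_1}\otimes\cdots\otimes(L_{j_n})_{z_n}$ of weight $\beta$, completed at $z_k=1$. Here $x_k$ acts by $z_k-1$, and $\tau_k$ acts through R-matrices. Tensoring with this bimodule defines the functor $\F\colon\A\to\CC$ (\cite{KKK1}). By \cite[\S4]{KKOP2} it has the following properties.
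\begin{enumerate}
\item[(F1)] $\F$ is exact and monoidal, it sends simple modules to simple modules, and $\F L(j)=L_j$. In particular, it is faithful.
\item[(F2)] $\dd(\D L_j,\F M)=\varepsilon_j(M)$ for every simple $M$.
\end{enumerate}

If $M\in\A_\beta$ is simple, we call $\D^k\F M$ a simple module of \emph{level} $k$, \emph{weight} $\beta$ and \emph{height} $\hgt\beta$. Let $\CC_{\le m}$ be the smallest Serre subcategory of $\CC$ which is stable under tensor products and contains the simple modules of level $\le m$. By (R2), the simple modules of $\CC_{\le m}$ commute with all the simple modules of level $\ge m+2$.

\section{Vanishing of extension groups}

\subsection{Truncation by weights}
The next proposition is a version of the stratifying ideal argument of \cite{Cui,Nak,Fu1}. We include a proof because we need it for extensions computed among finite-dimensional modules.

\begin{prop}\label{prop:trunc}
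For $V,W\in\CC_\pi$ we have $\Ext_{\CC_\pi}(V,W)=\Ext(V,W)$. Moreover, $H(\one)=\kk$, and $\Ext(W(S),\one)=0$ for every simple module $S\not\simeq\one$.
\end{prop}

\begin{proof}
The category $\CC$ is the directed union of the $\CC_\pi$. So it is enough to compare $\pi$ with $\pi'=\pi\setminus\{\lambda\}$, where $\lambda$ is maximal. Extension groups in $\CC_\pi$ can be computed in the category $\mathcal I_\pi$ of locally finite $U_\pi$-modules, which has enough injectives.

Put $A=A_\lambda$. The functor $V\mapsto eV$, with values in locally finite $A$-modules, has the left and right adjoints
\[
l(Y)=U_\pi e\otimes_AY,\qquad r(Y)=\Hom_A(eU_\pi,Y).
\]
Both are exact by (W2).

Let $I\in\mathcal I_\pi$ be injective. Then $eI$ is injective among locally finite $A$-modules. It is therefore a sum of injective hulls of simple $A$-modules, and so it is divisible. The composite $l(eI)\to I\to r(eI)$ is obtained from the canonical map $U_\pi e\to\Hom_A(eU_\pi,A)$ by tensoring with $eI$. By (W2) and (W3), the canonical map is a square matrix with nonzero determinant. Hence $I\to r(eI)$ is surjective.

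Its kernel $I'$ lies in $\mathcal I_{\pi'}$. For $V\in\mathcal I_{\pi'}$ we have $\Hom(V,r(eI))=0$, and thus $\Hom(V,I')=\Hom(V,I)$. In particular $I'$ is injective in $\mathcal I_{\pi'}$.

Now let $I^\bullet$ be an injective resolution in $\mathcal I_\pi$ of $W\in\CC_{\pi'}$. The complex $r(eI^\bullet)$ is acyclic, because $eW=0$. Therefore $I'^\bullet$ is an injective resolution of $W$ in $\mathcal I_{\pi'}$, which proves the first assertion.

The category $\CC_{\{0\}}$ is the category of finite-dimensional vector spaces, so $H(\one)=\kk$. If $S$ has highest weight $\lambda\ne0$, take for $\pi$ the lower set generated by $\lambda$. Then $W(S)=l(\kk)$ and $\Ext(W(S),\one)=\Ext_A(\kk,e\one)=0$.
\end{proof}

\subsection{Moving a root module away}

\begin{lemma}\label{lem:far}
Let $L$ be a root module and let $X\in\CC$. Then $\Ext(X\otimes\D^{2k}L,\one)=0$ for $k\gg0$.
\end{lemma}

\begin{proof}
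Call a set $\Sigma$ of simple modules \emph{closed} if it contains the composition factors of $W(S)$ for all $S\in\Sigma$. If $\Sigma$ is closed and $\one\notin\Sigma$, then $\Ext(S,\one)=0$ for all $S\in\Sigma$. This follows from Proposition \ref{prop:trunc} by induction on the highest weight.

Let $\Sigma$ be the smallest closed set containing the composition factors of $X$, and let $\Sigma'$ be the smallest closed set containing $L$. Both sets are finite. By (R2) the function $\Lambda^\infty(L,-)$ is constant on $\Sigma'$, and by (R3) its value is $-2$. Hence $\one\notin\Sigma'$.

Normalized R-matrices have finitely many poles. So for $k\gg0$ and all $S\in\Sigma$, $S'\in\Sigma'$, the module $S\otimes\D^{2k}S'$ is simple, with Weyl module $W(S)\otimes\D^{2k}W(S')$. These simple modules form a closed set. It contains the composition factors of $X\otimes\D^{2k}L$, and it does not contain $\one$.
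\end{proof}

\begin{lemma}\label{lem:vanish}
Let $L$ be a root module and let $X,Y\in\CC$. Assume that the composition factors of $X$ commute with $\D L,\D^3L,\D^5L,\dots$, and that those of $Y$ commute with $\D^2L,\D^4L,\dots$. Then $\Ext(X,Y\otimes L)=0$.
\end{lemma}

\begin{proof}
We may assume that $X$ and $Y$ are simple. Applying \eqref{eq:adj} and (R1) alternately, we obtain
\begin{align*}
\Ext(X,Y\otimes L)&\simeq\Ext(X\otimes\D L,Y)\simeq\Ext(\D L\otimes X,Y)\\
&\simeq\Ext(X,\D^2L\otimes Y)\simeq\Ext(X,Y\otimes\D^2L).
\end{align*}
The hypotheses still hold with $\D^2L$ in place of $L$. So for every $k\ge0$ the group is isomorphic to
\[
\Ext(X,Y\otimes\D^{2k}L)\simeq\Ext\bigl(\D^{-1}Y\otimes X\otimes\D^{2k}(\D L),\one\bigr).
\]
This is zero for $k\gg0$ by Lemma \ref{lem:far}.
\end{proof}

\begin{corollary}\label{cor:vanish}
If $X\in\CC_{\le m-1}$ and $Y\in\CC_{\le m}$, then $\Ext(X,Y\otimes\D^mL_j)=0$ for every $j\in J$.
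\end{corollary}

\section{The functor $\F$ on derived categories}

\subsection{Rank one}
Fix $j\in J$ and put $L=L_j$. We write $L^a$ for $L^{\otimes a}$.

\begin{prop}\label{prop:rankone}
The map $\Ext_R(L(j^a),L(j^a))\to\Ext(L^a,L^a)$ induced by $\F$ is bijective.
\end{prop}

\begin{proof}
The source is $\Ext_{\mathbf S}(\kk,\kk)$, an exterior algebra of dimension $2^a$. We show that the target has dimension $d_a\le2^a$, and then that the map is injective.

We have $d_0=1$. Let $a\ge1$. Since $Z$ commutes with $L$, \eqref{eq:boson} gives exact sequences
\begin{gather*}
0\to L^{a-1}\to\D L\otimes L^a\to L^{a-1}\otimes Z\to0,\\
0\to L^{a-1}\otimes Z\to L^a\otimes\D L\to L^{a-1}\to0.
\end{gather*}
Apply $\Ext(L^{a-1},-)$. By Corollary \ref{cor:vanish}, the second sequence gives $\dim\Ext(L^{a-1},L^{a-1}\otimes Z)=d_{a-1}$. The first sequence and \eqref{eq:adj} then give $d_a\le2d_{a-1}$.

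Let $\lambda\ne0$ be the highest weight of $L$, let $\pi$ be the lower set generated by $a\lambda$, and let $e$ be the idempotent of $a\lambda$. Then $\F$ maps $\A_{a\alpha_j}$ to $\CC_\pi$. By Proposition \ref{prop:trunc}, it suffices to show that the functor $M\mapsto e\F M$, with values in $A_{a\lambda}$-modules, is injective on $\Ext_R(L(j^a),L(j^a))$.

The weight space of weight $a\lambda$ in the bimodule defining $\F$ is $O=\kk[[z_1-1,\dots,z_a-1]]$. It is free of rank $a!$ over the completed center $\widehat{\mathbf S}=O^{\mathfrak S_a}$. Hence $M\mapsto e\F M=O\otimes_{R(a\alpha_j)}M$ is the Morita equivalence with finite length $\widehat{\mathbf S}$-modules, followed by restriction along a homomorphism $\rho\colon A_{a\lambda}\to\widehat{\mathbf S}$. Here $\rho$ is evaluation at the Drinfeld polynomials of $L_{z_1}\otimes\cdots\otimes L_{z_a}$.

Choose $i$ with $\lambda_i>0$, and let $y_1,\dots,y_{\lambda_i}\in\kk^\times$ be the corresponding coordinates of $L$. Those of $L_z$ are the $z^dy_s$, for a fixed integer $d\ne0$. So the image of $\rho$ contains
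\[
\Bigl(\sum_sy_s^m\Bigr)\bigl(z_1^{dm}+\cdots+z_a^{dm}\bigr)\qquad(m\ge1).
\]
The first factor is nonzero for infinitely many $m$. By the Vandermonde determinant, the corresponding functions $z^{dm}$ span $\kk[[z-1]]/(z-1)^N$ for every $N$. Hence the power sums in the $z_k-1$ lie in the closure of the image of $\rho$. Thus $\rho$ induces a surjection of complete regular local rings.

For such a surjection, the restriction map on $\Ext(\kk,\kk)$ is the exterior algebra of the inclusion of tangent spaces. In particular it is injective.
\end{proof}

\subsection{The comparison theorem}
For $X,Y\in\CC$ and $T\in D^b(\CC)$, define
\[
\mu_T\colon\Ext(X,Y)\otimes H(T)\to\Ext(X,Y\otimes T),\qquad f\otimes h\mapsto(Y\otimes h)f.
\]
Up to the usual signs, this is a morphism of cohomological functors of $T$. It is bijective for $T=\one$ by Proposition \ref{prop:trunc}.

\begin{lemma}\label{lem:step}
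Let $X,Y$ be simple modules of level $0$ which commute with $\D L$.
\begin{enumerate}
\item[(i)] If $a\ne b$, then $\Ext(L^a\otimes X,Y\otimes L^b)=0$.
\item[(ii)] For any nonzero $\mathbf r\colon L^a\otimes Y\to Y\otimes L^a$, the map
\[
\Ext(X,Y)\otimes\Ext(L^a,L^a)\to\Ext(L^a\otimes X,Y\otimes L^a)
\]
given by $f\otimes g\mapsto(Y\otimes g)\,\mathbf r\,(L^a\otimes f)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=\D(L^a)\otimes L^b$. By \eqref{eq:adj} and (R1), we have
\begin{equation}\label{eq:move}
\Ext(L^a\otimes X,Y\otimes L^b)\simeq\Ext(X,\D(L^a)\otimes Y\otimes L^b)\simeq\Ext(X,Y\otimes T).
\end{equation}
Repeated use of \eqref{eq:boson} shows that $T$ lies in the thick subcategory generated by the modules
\[
T_s=L^{b-s}\otimes(\D L)^{a-s}\qquad(0\le s\le\min(a,b)).
\]
If $T_s\not\simeq\one$, then $\Ext(X,Y\otimes T_s)=0$ and $H(T_s)=0$. For $s<a$ this is Corollary \ref{cor:vanish}. For $s=a<b$ it is Lemma \ref{lem:vanish}, which applies because $X$ commutes with $\D L$. This proves (i), and it shows that $\mu_T$ is bijective.

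Now let $a=b$. Under adjunction, $\mathbf r$ corresponds to a nonzero map
\[
\mathbf s\colon Y\otimes\D(L^a)\to\D(L^a)\otimes Y
\]
satisfying $(\mathbf s\otimes L^a)(Y\otimes c)=(\D(L^a)\otimes\mathbf r)(c\otimes Y)$. Its source and target are simple by (R1), so $\mathbf s$ is an isomorphism. Use it for the second isomorphism in \eqref{eq:move}, and identify $\Ext(L^a,L^a)$ with $H(T)$ by $g\mapsto(\D(L^a)\otimes g)c$. Then $\mu_T$ becomes the map in (ii).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\g$ be of any affine type, and let $\F$ be the functor attached to any strong duality datum. Then
\[
\Ext^p_R(M,N)\longrightarrow\Ext^p_{\CC_\g}(\F M,\F N)
\]
is bijective for all $M,N\in\A$ and all $p\ge0$. Equivalently, $\F\colon D^b(\A)\to D^b(\CC_\g)$ is fully faithful.
\end{theorem}

\begin{proof}
Let $M\in\A_\beta$ and $N\in\A_\gamma$. We use induction on $\hgt\beta+\hgt\gamma$.

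The case $\beta=\gamma=0$ is Proposition \ref{prop:trunc}. If $\beta=0\ne\gamma$, we may assume by Lemma \ref{lem:words} that $N$ is a word module. Then $H(\F N)=0$ by Corollary \ref{cor:vanish}, as required.

Assume that $\beta\ne0$. By Lemma \ref{lem:words} we may take $M=L(j)\circ M'$ for some $j$. By (K1) and induction on $\varepsilon_j$, each of the two families $\{L(j^a)\circ X\}$ and $\{X\circ L(j^a)\}$ generates $D^b(\A)$. Applying this to $M'$ and to $N$, we are reduced to the case
\[
M=L(j^a)\circ X,\qquad N=Y\circ L(j^b),\qquad a\ge1,
\]
where $X,Y$ are simple and $\varepsilon_j(X)=\varepsilon_j(Y)=0$. By (F2), Lemma \ref{lem:step} applies to $\F X$ and $\F Y$.

Suppose that $a\ne b$. If $a>b$, then $\Res_aN=0$. If $a<b$, then $\Res_bM=0$. Since $M$ is induced and $N$ is coinduced, $\Ext_R(M,N)=0$ in both cases. The target vanishes by Lemma \ref{lem:step}(i).

Suppose that $a=b$. Let $\mathbf r\colon L(j^a)\circ Y\to Y\circ L(j^a)$ be adjoint to the isomorphism in (K2). By Frobenius reciprocity and the K\"unneth formula, we have
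\[
\Ext_R(M,N)\simeq\Ext_R(X,Y)\otimes\Ext_R(L(j^a),L(j^a)).
\]
By the naturality in (K2), the element $f\otimes g$ corresponds, up to sign, to the composite $(Y\circ g)\,\mathbf r\,(L(j^a)\circ f)$.

Since $\F$ is monoidal and $\F(\mathbf r)\ne0$, this isomorphism is compatible with the isomorphism of Lemma \ref{lem:step}(ii). Finally, $\F$ is bijective on the first tensor factor by induction, and on the second by Proposition \ref{prop:rankone}.
\end{proof}

The cases $p=0,1$ recover the equivalences of \cite{Fu1,Fu2,Nao}. The hypothesis that the datum is strong cannot be dropped, even in rank one. Indeed, the three-dimensional simple module of $U'_q(\widehat{\mathfrak{sl}}_2)$ is real, but it has a nonsplit extension with $\one$.

\subsection{Serre duality}
For a simple module $M\in\A_\beta$, let $M^\sharp$ be its twist by the involution of $R(\beta)$ which reverses the order of the strands. Simple modules are determined by their characters, so $M^\sharp$ is characterized by $\dim e(\nu)M^\sharp=\dim e(w_0\nu)M$. Here $w_0$ is the longest element of $\mathfrak S_n$.

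\begin{theorem}\label{thm:serre}
Let $M,N\in\A_\beta$ be simple, and let $n=\hgt\beta$. Then
\[
\Ext^p_{\CC_\g}(\F M,\F N)^*\simeq\Ext^{n-p}_{\CC_\g}(\F N,\F M^\sharp).
\]
In particular, $\Ext^n_{\CC_\g}(\F M,\F N)$ is one-dimensional if $N\simeq M^\sharp$, and is zero otherwise.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we may work over $R=R(\beta)$. Let $t\colon R\to\mathbf P$ take the left coefficient of $\tau_{w_0}$. If $\ell(u)+\ell(v)\le\ell(w_0)$, then $t(\tau_u\tau_v)$ is $1$ for $uv=w_0$ and $0$ otherwise. Let $\partial\colon\mathbf P\to\mathbf S$ be the Frobenius trace given on each summand by a longest Demazure operator. By triangularity, the $\mathbf S$-bilinear form $\partial t(rr')$ on $R$ is perfect.

Hence $\omega=\Hom_{\mathbf S}(R,\mathbf S)$ is the bimodule $R$ twisted by an $\mathbf S$-linear automorphism. We have $t(rf)=t(w_0(f)r)$ for $f\in\mathbf P$, so this automorphism sends $e(\nu)$ to $e(w_0\nu)$. Thus $\omega\otimes_RM\simeq M^\sharp$.

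Local duality over $\mathbf S$ gives
\[
\operatorname{RHom}_R(N,\omega)\simeq\operatorname{RHom}_{\mathbf S}(N,\mathbf S)\simeq N^*[-n].
\]
Tensoring with a finite projective resolution of $M$, we obtain
\[
\operatorname{RHom}_R(N,M^\sharp)\simeq\operatorname{RHom}_R(M,N)^*[-n].\qedhere
\]
\end{proof}

\section{Extensions in the Hernandez--Leclerc category}

\subsection{Normal ordering}
A \emph{word} is a tensor product of \emph{letters} $\D^kL_j$, where $k\in\mathbb Z$ and $j\in J$. It is \emph{increasing} if the levels $k$ increase weakly from left to right. The \emph{multiweight} of a tensor product of simple modules with given levels is the sequence $(\beta_k)_k$, where $\beta_k$ is the total weight of its factors of level $k$. Its \emph{height} is $\sum_k\hgt\beta_k$. By Lemma \ref{lem:words}, such a product lies in the thick subcategory generated by the words of the same multiweight.

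Let $\T_n$ be the thick subcategory of $D^b(\CC)$ generated by the words of lengths $n,n-2,n-4,\dots$.

If $k>l$, the letters $\D^kL_i$ and $\D^lL_j$ commute unless $(k,i)=(l+1,j)$. In the remaining case \eqref{eq:boson} applies. These are categorical forms of the boson relations of \cite{HL}. Together with Corollary \ref{cor:vanish}, they give the following facts.
\begin{enumerate}
\item[(N1)] A word of length $n$ lies in the thick subcategory generated by its increasing rearrangements and by increasing words of lengths $n-2,n-4,\dots$ in the same letters.
\item[(N2)] $H(w)=0$ for every nonempty increasing word $w$.
\end{enumerate}

\begin{lemma}\label{lem:bound}
Let $T$ be a tensor product, in any order, of simple modules with given levels, and let $n$ be its height. Then $H(T)$ is finite-dimensional, and $H^p(T)=0$ for $2p>n$.
\end{lemma}

\begin{proof}
First let $T$ be a word. We use induction on its length and on its number of inversions. Increasing words are covered by (N2) and $H(\one)=\kk$, and commuting letters may be exchanged. So assume that $T=u\otimes\D L\otimes L\otimes v$, where $L$ is a letter. By \eqref{eq:boson}, $\dim H^p(T)$ is at most
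\[
\dim H^p(u\otimes v)+\dim H^{p-1}(u\otimes v)+\dim H^p(u\otimes L\otimes\D L\otimes v).
\]
The assertion for $T$ follows.

In general, apply Lemma \ref{lem:words} to each factor. We use the complex in degrees $\le0$ for an even level. For an odd level we use the complex in degrees $\ge0$, since $\D$ is contravariant. It follows that $T$ is a direct summand of a bounded complex in degrees $\le0$, whose terms are summands of modules filtered by words of length $n$. The assertion for $T$ follows from the case of words.
\end{proof}

\begin{prop}\label{prop:kunneth}
For $a\le k\le b$, let $V_k$ and $W_k$ be tensor products of simple modules of level $k$. Put $\mathbf V=V_b\otimes\cdots\otimes V_a$.
\begin{enumerate}
\item[(i)] $\Ext(\mathbf V,\,W_a\otimes\cdots\otimes W_b)\simeq\bigotimes_k\Ext(V_k,W_k)$.
\item[(ii)] Let $w$ be a word of length $n$. Then $\Ext(\mathbf V,w)=0$, unless $w$ and $\mathbf V$ have the same multiweight or $\hgt\mathbf V\in\{n-2,n-4,\dots\}$.
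\item[(iii)] If $V_k$ and $W_k$ have the same weight for every $k$, then
\[
\Ext(\mathbf V,\,W_b\otimes\cdots\otimes W_a)\simeq\bigotimes_k\Ext(V_k,W_k).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $X=V_{b-1}\otimes\cdots\otimes V_a$ and $T=\D V_b\otimes W_b$, so that $H(T)=\Ext(V_b,W_b)$. By (N1), $T$ lies in the thick subcategory generated by the increasing words in the levels $b$ and $b+1$.

(i) Put $Y=W_a\otimes\cdots\otimes W_{b-1}$. The factors of $\D V_b$ commute with those of $Y$, and hence
\[
\Ext(V_b\otimes X,Y\otimes W_b)\simeq\Ext(X,Y\otimes T).
\]
If $u$ is a nonempty increasing word in levels $\ge b$, the source and target of $\mu_u$ vanish by Corollary \ref{cor:vanish}. Hence $\mu_T$ is bijective. Induction on $b-a$ proves (i).

(ii) By (i) and Theorem \ref{thm:main}, $\Ext(\mathbf V,w')=0$ for every increasing word $w'$ whose multiweight differs from that of $\mathbf V$. Now apply (N1).

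(iii) Put $Y=W_{b-1}\otimes\cdots\otimes W_a$ and $m=\hgt X=\hgt Y$. The group in question is $\Ext(X,T\otimes Y)$. By induction, it is enough to prove that the product map
\[
H(T)\otimes\Ext(X,Y)\to\Ext(X,T\otimes Y)
\]
is bijective. As in (i), this follows if $\Ext(X,u\otimes w)=0$ whenever $u$ is a nonempty increasing word in levels $\ge b$ and $w$ is a word of length $m$ in levels $<b$.

Move the letters of $u$ to the right through $w$, beginning with the last one. By \eqref{eq:boson}, $u\otimes w$ lies in the thick subcategory generated by products $w'\otimes u'$, where $w'$ and $u'$ arise from $w$ and $u$ by deleting equally many letters. If $u'$ is nonempty, then $\Ext(X,w'\otimes u')=0$ by Corollary \ref{cor:vanish}. If $u'$ is empty, then $w'$ has length $<m$, and the group vanishes by (ii).
\end{proof}

\subsection{Arbitrary simple modules}
Let $\CC^0_\g\subset\CC_\g$ be the Hernandez--Leclerc category. From now on we assume that the datum is \emph{complete} in the sense of \cite{KKOP2}. Such data exist in every affine type.

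By the PBW theorem of \cite[\S6]{KKOP2}, every simple module $V\in\CC_\g^0$ determines simple modules $V_k$ of level $k$, almost all trivial, such that
\[
\Delta(V):=\cdots\otimes V_1\otimes V_0\otimes V_{-1}\otimes\cdots
\]
has simple head $V$. Let $\nabla(V)$ be the product in the opposite order, and set $\hgt V=\sum_k\hgt V_k$.

If $V_k=\D^k\F M_k$ and $W_k=\D^k\F N_k$, Theorem \ref{thm:main} gives
\[
\Ext(V_k,W_k)\simeq
\begin{cases}
\Ext_R(M_k,N_k)&\text{if $k$ is even,}\\
\Ext_R(N_k,M_k)&\text{if $k$ is odd.}
\end{cases}
\]

\begin{lemma}\label{lem:height}
Let $V$ be simple of height $n$, and let $K_V$ be the kernel of $\Delta(V)\to V$. Then the composition factors of $K_V$ have heights in $\{n-2,n-4,\dots\}$, and $V\in\T_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $K'$ be the largest submodule of $K_V$ whose composition factors have heights in $\{n-2,n-4,\dots\}$. By induction, $K'\in\T_{n-2}$.

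Suppose that $K'\ne K_V$, and take a simple submodule $V'$ of $K_V/K'$. Then $\hgt V'\notin\{n-2,n-4,\dots\}$. By Proposition \ref{prop:kunneth}(ii), $\Ext^1(\Delta(V'),K')=0$. So the map $\Delta(V')\to V'$ lifts to a nonzero map $\Delta(V')\to K_V\subset\Delta(V)$.

By (ii) again, $\Delta(V')$ and $\Delta(V)$ have the same multiweight. By (iii), $V'_k\simeq V_k$ for all $k$, and our map is a nonzero multiple of the identity. This is impossible, since its image lies in $K_V$.

Hence $K_V=K'$. Since $\Delta(V)\in\T_n$, we obtain $V\in\T_n$.
\end{proof}

\begin{theorem}\label{thm:global}
Let $V,W$ be simple modules in $\CC^0_\g$.
\begin{enumerate}
\item[(i)] $\Ext(\Delta(V),\nabla(W))\simeq\bigotimes_k\Ext(V_k,W_k)$.
\item[(ii)] If $\hgt W\le\hgt V$, then $\Ext(\Delta(V),W)\simeq\bigotimes_k\Ext(V_k,W_k)$.
\item[(iii)] $\Ext(V,W)$ is finite-dimensional, and $\Ext^p(V,W)=0$ if $2p>\hgt V+\hgt W$.
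\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) is Proposition \ref{prop:kunneth}(i).

(ii) By Lemma \ref{lem:height} and Proposition \ref{prop:kunneth}(ii), we have $\Ext(\Delta(V),K_W)=0$. So we may replace $W$ by $\Delta(W)$. If the multiweights agree, apply Proposition \ref{prop:kunneth}(iii). Otherwise the left side vanishes by Proposition \ref{prop:kunneth}(ii), and the right side vanishes by Theorem \ref{thm:main}.

(iii) Put $m=\hgt V$ and $n=\hgt W$. By \eqref{eq:adj} and Lemma \ref{lem:bound}, the group $\Ext(\Delta(V),\Delta(W))$ is finite-dimensional and vanishes in degrees $p>(m+n)/2$. Consider the exact sequence
\[
\Ext^{p-1}(K_V,\Delta(W))\to\Ext^p(V,\Delta(W))\to\Ext^p(\Delta(V),\Delta(W)).
\]
The composition factors of $K_V$ have height at most $m-2$. So induction on $m$ gives the same two properties for $\Ext(V,\Delta(W))$. The exact sequence
\[
\Ext^p(V,\Delta(W))\to\Ext^p(V,W)\to\Ext^{p+1}(V,K_W)
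\]
and induction on $n$ complete the proof.
\end{proof}

By Theorem \ref{thm:serre}, the bound in (iii) is attained by $V=\F M$ and $W=\F M^\sharp$ for every simple $M\in\A$.

\begin{corollary}
Let $V,W\in\CC^0_\g$ be simple modules of the same height with $\Ext^1(V,W)\ne0$. Then $V_k\not\simeq W_k$ for at most one $k$. If there is such a $k$, then $\Ext^1(V,W)$ embeds into $\Ext^1(V_k,W_k)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:height}, $\Hom(K_V,W)=0$. Hence $\Ext^1(V,W)$ embeds into $\Ext^1(\Delta(V),W)$, which is given by Theorem \ref{thm:global}(ii).
\end{proof}

\begin{thebibliography}{KKOP2}

\bibitem[BN]{BN} J. Beck and H. Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. \textbf{123} (2004).

\bibitem[BC]{BC} M. Brito and V. Chari, \emph{The Zelevinsky involution, co-standard modules for quantum affine algebras and interval symmetric functions}, arXiv:2611.05588.

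\bibitem[CM]{CM} V. Chari and A. Moura, \emph{Characters and blocks for finite-dimensional representations of quantum affine algebras}, Int. Math. Res. Not. (2005).

\bibitem[CMY]{CMY} V. Chari, A. Moura and C. Young, \emph{Prime representations from a homological perspective}, Math. Z. \textbf{274} (2013).

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras and affine Hecke algebras}, Pacific J. Math. \textbf{174} (1996).

\bibitem[Cui]{Cui} W. Cui, \emph{Affine cellularity of BLN algebras}, J. Algebra \textbf{441} (2015).

\bibitem[EM]{EM} P. Etingof and A. Moura, \emph{Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras}, Represent. Theory \textbf{7} (2003).

\bibitem[Fu1]{Fu1} R. Fujita, \emph{Affine highest weight categories and quantum affine Schur--Weyl duality of Dynkin quiver types}, Represent. Theory \textbf{26} (2022).

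\bibitem[Fu2]{Fu2} R. Fujita, \emph{Geometric realization of Dynkin quiver type quantum affine Schur--Weyl duality}, Int. Math. Res. Not. (2020).

\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015).

\bibitem[KKK1]{KKK1} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018).

\bibitem[KKK2]{KKK2} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras II}, Duke Math. J. \textbf{164} (2015).

\bibitem[Kas]{Kas} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002).

\bibitem[KKOP1]{KKOP1} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

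\bibitem[KKOP2]{KKOP2} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[Kato]{Kato} S. Kato, \emph{Poincar\'e--Birkhoff--Witt bases and Khovanov--Lauda--Rouquier algebras}, Duke Math. J. \textbf{163} (2014).

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem[Ko]{Ko} R. Kodera, \emph{Extensions between finite-dimensional simple modules over a generalized current Lie algebra}, Transform. Groups \textbf{15} (2010).

\bibitem[LV]{LV} A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011).

\bibitem[Mc]{Mc} P. McNamara, \emph{Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type}, J. Reine Angew. Math. \textbf{707} (2015).

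\bibitem[Nak]{Nak} H. Nakajima, \emph{Affine cellularity of quantum affine algebras}, J. Algebra \textbf{441} (2015).

\bibitem[Nao]{Nao} K. Naoi, \emph{Equivalence between module categories over quiver Hecke algebras and Hernandez--Leclerc's categories in general types}, Adv. Math. \textbf{389} (2021).

\bibitem[NP]{NP} M. Nori and D. Prasad, \emph{On a duality theorem of Schneider--Stuhler}, J. Reine Angew. Math. \textbf{762} (2020).

\end{thebibliography}

\end{document}
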